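# Class numbers and type numbers of arbitrary orders in definite division algebras over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei and Yu computed the class number of a hereditary order in a definite division algebra over a global function field by means of a transfer principle. We prove a transfer principle and a closed class number formula for every order, in every degree and characteristic. We then extend the method from constant field extensions to all tame radical extensions. When the characteristic does not divide the degree, this gives the type number of every order.

## 1. Introduction

Let $K$ be a global function field with constant field $k=\mathbb F_q$ of characteristic $p$, and put $k_s=\mathbb F_{q^s}$. Fix a place $\infty$, and let $A$ be the ring of functions regular outside $\infty$. Let $D$ be a central simple $K$-algebra of degree $n$ that is *definite*, meaning that $D\otimes K_\infty$ is a division algebra. The letter $v$ always denotes a place other than $\infty$, and a subscript $v$ denotes completion. The residue field at a place $w$ has $q_w$ elements. Modules are finitely generated right modules.

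Let $R$ be any $A$-order in $D$. Its *class number* $h(R)$ is the size of the set $\mathrm{Cl}(R)$ of isomorphism classes of locally free $R$-modules $P$ of rank one. For each such $P$, the set $\mathrm{Aut}(P)\cup\{0\}$ is a field $k_s$ with $s\mid n$ [WY, §2.3]. Let $h_s(R)$ count the classes with a given $s$. The *type number* $t(R)$ is the number of conjugacy classes of orders that are everywhere locally conjugate to $R$.

### Previous results

Class number formulas were given by Eichler [Ei] for quaternion algebras, by Denert and Van Geel [DV] in prime degree over $k[T]$, and by Gekeler [Ge] for maximal $k[T]$-orders of Drinfeld type. The best general result I know is that of Wei and Yu [WY, Theorems 1.1 and 1.2]. They extend Gekeler's transfer principle and compute $h_s(R)$ recursively, for all $K$ and $D$ and all **hereditary** $R$. Deligne and Flicker [DF] carry out a related computation for maximal orders in order to count local systems.

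For arbitrary orders, Yu [Yu] computed the mass $\sum_P|\mathrm{Aut}\,P|^{-1}$, following Körner's work [Kö] on quaternion orders. General trace formulas, such as [Br], leave the local embedding numbers unevaluated. The explicit type number formulas I know for definite algebras concern prime degree, for example [Ei, Ge, Kö, LX].

### What is new

* Theorem A removes the hereditary hypothesis from the main theorems of [WY] and gives a closed formula. Each $R_v$ enters only through a permutation, two integer vectors and an integer matrix.
* Theorem B counts, for every order, the classes fixed by a locally principal two-sided ideal of order prime to $p$. The class number is the case of the unit ideal. If $p\nmid n$, the theorem gives $t(R)$.
* Theorem C makes $t(R)$ fully explicit for hereditary orders when $p\nmid n$.

I do not obtain type numbers when $p\mid n$. Theorem A has no such restriction.

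The main point is that the local embeddings to be counted are *projective* modules over an auxiliary order, however singular $R_v$ is. They are therefore classified by multiplicity vectors, and the discriminant exponent of a centralizer is a quadratic form in that vector. Describing conjugacy classes by lattices is a standard device (see [XYY]). So is the use of Burnside's lemma for type numbers (see [LX]).

## 2. Statements

Put
$$\varphi_a(z)=\prod_{i=1}^a(1-z^{-i}),\qquad (z)_a=\prod_{i=1}^a(z^i-1).$$
Call a finite separable extension $L/K$ *imaginary* if it has just one place $\infty_L$ above $\infty$. Let $O_L$ be the integral closure of $A$ in $L$, let $q_L$ be the size of the constant field of $L$, and let $\zeta_L$ be its complete zeta function. Set
$$M_\nu(L)=\frac{|\mathrm{Pic}\,O_L|}{q_L-1}\prod_{i=1}^{\nu-1}\zeta_L(-i)\,(q_{\infty_L}^i-1).$$
The field $Kk_s$ is imaginary exactly when $\gcd(s,\deg\infty)=1$.

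For an $A_v$-order $E$ in a separable $K_v$-algebra, $E^\vee$ denotes the dual lattice with respect to the reduced trace down to $K_v$.

### Class numbers

Let $\Lambda=R_v$, with Jacobson radical $J$. Choose a finite field $\kappa\supset k_n$ large enough that
$$(\Lambda/J)\otimes_k\kappa=\prod_{i\in I}\mathrm{Mat}_{f_i}(\kappa).$$
Let $\sigma$ be the permutation of $I$ induced by the Frobenius of $\kappa/k$. Lift a rank one idempotent of the $i$-th factor to an idempotent $e_i\in\Lambda_\kappa:=\Lambda\otimes_k\kappa$.

The algebra $K_v\otimes_k\kappa$ is a product of $\deg v$ fields $K_\xi$. Each $e_i$ lies in one factor $D_\xi=D\otimes_K K_\xi$, and this partitions $I$ into subsets $I_\xi$. Define
$$\rho_i=\tfrac1n\dim_{K_\xi}e_iD_\xi\quad(i\in I_\xi),\qquad c_{ij}=\dim_\kappa e_i\big((\Lambda^\vee/\Lambda)\otimes_k\kappa\big)e_j .$$
The *local datum* $(I,\sigma,f,\rho,c)$ does not depend on the choices made.

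For $s\mid n$, let $\Omega_v(s)$ be the finite set of $\alpha\in\mathbb Z_{\ge0}^I$ such that
$$\alpha+\sigma\alpha+\dots+\sigma^{s-1}\alpha=f,\qquad \sum_{i\in I_\xi}\rho_i\alpha_i=\frac ns\quad\text{for every }\xi. \tag{1}$$
Since $\sigma f=f$, the first equation forces $\sigma^s\alpha=\alpha$. Write $\alpha_o$ for the value of $\alpha$ on an orbit $o$ of $\sigma^s$, and put
$$\Theta_v(s)=\varphi_{n/s}\big(q^{\mathrm{lcm}(s,\deg v)}\big)^{\gcd(s,\deg v)}\sum_{\alpha\in\Omega_v(s)}\frac{q^{\frac s2\sum_{i,j}c_{ij}\alpha_i\alpha_j}}{\prod_o\varphi_{\alpha_o}(q^{s|o|})}. \tag{2}$$
If $R_v\cong\mathrm{Mat}_n(A_v)$, then $\Omega_v(s)$ has one element and $\Theta_v(s)=1$.

**Theorem A.** *Let $R$ be any $A$-order in $D$.*

**(a) Transfer principle.** *Let $s\mid s'\mid n$ with $\gcd(s,\deg\infty)=1$. To each $\alpha=(\alpha_v)\in\prod_v\Omega_v(s)$ is attached an $A\otimes_k k_s$-order $R_\alpha$ in the centralizer of $Kk_s$ in $D$. Its local data at the places above $v$, taken together, are $(\operatorname{supp}\alpha_v,\sigma^s,\alpha_v,\rho,c)$. Moreover*
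$$s\,h_{s'}(R)=\sum_\alpha h_{s'/s}(R_\alpha).$$

**(b) Closed formula.** *For $s\mid n$ put $B_s=M_{n/s}(Kk_s)\prod_v\Theta_v(s)$ if $\gcd(s,\deg\infty)=1$, and $B_s=0$ otherwise. Then, with $\mu$ the Möbius function,*
$$h_s(R)=(q^s-1)\sum_{j\mid n/s}\frac{\mu(j)}{sj}B_{sj},\qquad h(R)=\sum_{s\mid n}\frac{B_s}{s}\sum_{j\mid s}\mu(s/j)(q^j-1).$$

In particular, $k_s$ embeds in some order locally conjugate to $R$ if and only if $s\mid n$, $\gcd(s,\deg\infty)=1$, and (1) is solvable at every $v$. This extends [WY, Theorem 1.3] to all orders. The theorem also covers every genus of $R$-lattices in $D$, because the class number of the genus of a lattice is the class number of its left order.

### Traces and type numbers

Consider the two-sided fractional ideals $\mathfrak a$ such that, for every $v$, $\mathfrak a_v=u_vR_v=R_vu_v$ with $u_v\in D_v^\times$. Modulo the ideals $aR$ with $a\in K^\times$, they form the finite group $W=\mathcal N/K^\times\widehat R^\times$. Here hats denote finite adelizations and $\mathcal N$ is the normalizer of $\widehat R$ in $\widehat D^\times$. The group $W$ acts on $\mathrm{Cl}(R)$ by $P\mapsto P\mathfrak a$. Let $\mathrm{Tr}(\mathfrak a)$ be the number of classes fixed by $\mathfrak a$.

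Suppose that the order $m$ of $\mathfrak a$ in $W$ is prime to $p$, and write $\mathfrak a^m=aR$ with $a\in K^\times$. Let $X(\mathfrak a)$ be the finite set of $x\in K^{\rm sep}$, taken up to $K$-conjugacy, such that $x^m\in ak_n^\times$ and $L=K(x)$ is imaginary of degree dividing $n$. For such $x$ put
$$\nu=\frac n{[L:K]},\qquad S=\sum_{j\in\mathbb Z}\mathfrak a^{-j}\otimes x^j\subset D\otimes_KL .$$
Put $N=m(q^n-1)$, which is prime to $p$. Then $x^N\in K$ and $\mathfrak a^N=x^NR$, so $S$ is an $A$-order.

Call an $S_v$-module $Q$ *admissible* if

1. $Q\cong R_v$ as an $R_v$-module, and
2. $Q\otimes_AK$ is free over $L_v=L\otimes_KK_v$.

Let the modules $\epsilon_iS_v$, with $\epsilon_i$ primitive idempotents, represent the indecomposable projective $S_v$-modules. Let $z_i$ be the size of the residue field of the local ring $\epsilon_iS_v\epsilon_i$. Put $\Delta_{ij}=|\epsilon_i(S_v^\vee/S_v)\epsilon_j|$ and $\delta_v=|O_{L,v}^\vee/O_{L,v}|$. Define
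$$\Xi_v(x)=\delta_v^{-\nu^2/2}\prod_{w\mid v}\varphi_\nu(q_w)\sum_\beta\frac{\prod_{i,j}\Delta_{ij}^{\beta_i\beta_j/2}}{\prod_i\varphi_{\beta_i}(z_i)}. \tag{3}$$
The sum runs over the vectors $\beta$ of nonnegative integers for which $\bigoplus_i(\epsilon_iS_v)^{\beta_i}$ is admissible. By the Krull–Schmidt theorem, admissibility is a system of linear equations in $\beta$. There are finitely many solutions, since the rank is prescribed.

**Theorem B.** *Let $R$ be any $A$-order in $D$. If $\mathfrak a$ has order prime to $p$ in $W$, then*
$$\mathrm{Tr}(\mathfrak a)=\sum_{x\in X(\mathfrak a)}M_\nu(K(x))\prod_v\Xi_v(x),$$
*and almost all factors $\Xi_v(x)$ equal $1$. If $p\nmid n$, then $t(R)=|W|^{-1}\sum_{\mathfrak a}\mathrm{Tr}(\mathfrak a)$, summed over the elements of $W$ of order prime to $p$.*

Now let $R$ be hereditary. At a place $v$, let $d$ be the index of $D_v$. Let $(f_i)_{i\in\mathbb Z/r}$ be the invariant of $R_v$, that is, the block sizes in its standard form. Let $r_0$ be the least period of this sequence, and put $\varepsilon_v=rd/r_0$.

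Let $\mathcal X$ be the set of classes $xK^\times$ of finite order in $(K^{\rm sep})^\times/K^\times$ such that $L=K(x)$ is imaginary of degree dividing $n$ and $\varepsilon_v\,v(x)\in\mathbb Z$ for all $v$. Valuations are normalized by $v(K^\times)=\mathbb Z$. Given such $x$ and $v$, let $\eta$ be the denominator of $v(x)$. For each place $w\mid v$ of $L$, put $n_w=[L_w:K_v]$ and
$$d_w=\frac d{\gcd(d,n_w)},\quad r_w=\frac{rd}{\eta d_w},\quad g=\frac{rd}{\mathrm{lcm}(d,\eta)},\quad b_w=\frac{\mathrm{lcm}(d,n_w)}{\mathrm{lcm}(d,\eta)}.$$

**Theorem C.** *Let $R$ be hereditary and suppose $p\nmid n$. Then $\mathcal X$ is finite and*
$$t(R)=\frac{q-1}{|\mathrm{Pic}\,A|\prod_v\varepsilon_v}\sum_{xK^\times\in\mathcal X}\frac{M_\nu(K(x))}{[K(x):K]}\prod_v\Xi_v(x),$$
*where*
$$\Xi_v(x)=\sum_\beta\ \prod_{w\mid v}\frac{(q_w)_\nu}{\prod_{j\in\mathbb Z/r_w}(q_w^{d_w})_{\beta_{w,j}}}. \tag{4}$$
*The sum runs over the nonnegative integers $\beta_{w,j}$ satisfying*
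$$d_w\sum_j\beta_{w,j}=\nu\quad(w\mid v),\qquad \sum_{w\mid v}b_w\sum_{j\equiv i\ (\mathrm{mod}\ g)}\beta_{w,j}=f_i\quad(i\in\mathbb Z/r). \tag{5}$$

## 3. Masses

Let $L$ be imaginary, and let $D'$ be a central simple $L$-algebra of degree $\nu$, definite at $\infty_L$. For an $A$-order $R'\subset D'$ put $\mathrm{Mass}(R')=\sum_{P\in\mathrm{Cl}(R')}|\mathrm{Aut}\,P|^{-1}$.

We use the known mass formula for a maximal order $R''$ ([DV]; [WY, Theorem 3.1]):
$$\mathrm{Mass}(R'')=M_\nu(L)\prod_{w\ne\infty_L}\ \prod_{1\le i\le\nu,\ d_w\nmid i}(q_w^i-1), \tag{6}$$
where $d_w$ is the index of $D'_w$.

For an $A_v$-order $E$ in an Azumaya $L_v$-algebra of degree $\nu$, put $\bar E=E/\mathrm{rad}\,E$ and
$$\omega(E)=\frac{|\bar E^\times|}{|\bar E|},\qquad \lambda(E)=\delta_v^{-\nu^2/2}\,\frac{|E^\vee/E|^{1/2}}{\omega(E)}\prod_{w\mid v}\varphi_\nu(q_w).$$
The next lemma is the index computation of [Kö, Yu]. We include the proof because our orders need not contain $O_L$.

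**Lemma 1.** *For every $A$-order $R'\subset D'$, we have $\mathrm{Mass}(R')=M_\nu(L)\prod_v\lambda(R'_v)$.*

*Proof.* For a maximal order $E$,
$$|E^\vee/E|=\delta_v^{\nu^2}\prod_{w\mid v}q_w^{\nu^2(1-1/d_w)},\qquad \omega(E)=\prod_{w\mid v}\varphi_{\nu/d_w}(q_w^{d_w}).$$
The positive integers $i\le\nu$ not divisible by $d_w$ have sum $\nu^2(1-1/d_w)/2$. Hence $\lambda(E)$ is the product of the factors of (6) above $v$, and the lemma holds for maximal orders.

In general, choose a maximal order $R''\supset R'$. The mass of $R'$ is the volume of $D'^\times\backslash\widehat{D'}{}^\times$ when $\widehat{R'}{}^\times$ has volume one, and likewise for $R''$. So $\mathrm{Mass}(R')/\mathrm{Mass}(R'')$ is the product of the local unit indices.

For additive Haar measure, $\mathrm{vol}(E^\times)=\omega(E)\,\mathrm{vol}(E)$. For orders $E\subset E_1$ we also have $|E^\vee/E|=[E_1:E]^2\,|E_1^\vee/E_1|$. Therefore
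$$[E_1^\times:E^\times]=[E_1:E]\,\frac{\omega(E_1)}{\omega(E)}=\frac{\lambda(E)}{\lambda(E_1)}.\qquad\square$$

If $E=\prod_wE_w$ is hereditary with invariants $(\beta_{w,j})_j$, its unit index in a maximal order is a number of flags over the residue fields. This gives
$$\lambda(E)=\prod_{w\mid v}\frac{(q_w)_\nu}{\prod_j(q_w^{d_w})_{\beta_{w,j}}}. \tag{7}$$

## 4. The general transfer and the proof of Theorem B

Fix $\mathfrak a$ of order prime to $p$ and $x\in X(\mathfrak a)$, with $L,\nu,S,N$ as in §2. At a place $v$ write $\Lambda=R_v$, $\mathfrak a_v=u\Lambda=\Lambda u$, and $\tau=u^{-1}\otimes x$. Then $\tau$ normalizes $\Lambda$, we have $\tau^N\in\Lambda^\times$, and $S_v=\sum_{j=0}^{N-1}\Lambda\tau^j$.

**Lemma 2.** *A surjection of $S_v$-modules that splits over $\Lambda$ splits over $S_v$.*

*Proof.* This is Maschke's argument. Given a $\Lambda$-linear section $\theta$, put
$$\theta'(z)=\frac1N\sum_{j=0}^{N-1}\theta(z\tau^j)\tau^{-j}.$$
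Each summand is a section, and it is $\Lambda$-linear because $\tau$ normalizes $\Lambda$. It depends only on $j\bmod N$ because $\tau^N\in\Lambda^\times$. Thus $\theta'$ is a $\Lambda$-linear section commuting with $\tau$. $\square$

Let $\mathcal P_v$ be the set of isomorphism classes of all admissible $S_v$-modules.

**Proposition 3.** *Every admissible module is projective, and*
$$\sum_{Q\in\mathcal P_v}\lambda(\mathrm{End}_{S_v}Q)=\Xi_v(x).$$
*For almost all $v$, the set $\mathcal P_v$ has one element and $\Xi_v(x)=1$.*

*Proof.* An admissible $Q$ is free of rank one over $\Lambda$. So there is a surjection $S_v\to Q$, and it splits over $\Lambda$. By Lemma 2, $Q\cong eS_v$ for an idempotent $e$. Write $Q\cong\bigoplus_i(\epsilon_iS_v)^{\beta_i}$ and $E=\mathrm{End}_{S_v}Q=eS_ve$.

Let $H=D\otimes_KL_v$. The module $eH$ is free over $L_v$ of rank $n^2/[L:K]=n\nu$. Thus $eHe$ is Azumaya of degree $\nu$ over $L_v$, and its reduced trace is the restriction of that of $H$. For $z\in eHe$ and $y\in H$, the elements $zy$ and $z\cdot eye$ have the same reduced trace. Hence $E^\vee=S_v^\vee\cap eHe=eS_v^\vee e$, and
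$$E^\vee/E=e(S_v^\vee/S_v)e. \tag{8}$$

Decompose $e$ into orthogonal primitive idempotents. Exactly $\beta_i$ of them are equivalent to $\epsilon_i$. So (8) gives $|E^\vee/E|=\prod_{i,j}\Delta_{ij}^{\beta_i\beta_j}$. Also $\bar E=\prod_i\mathrm{Mat}_{\beta_i}(\mathbb F_{z_i})$, so $\omega(E)=\prod_i\varphi_{\beta_i}(z_i)$. Summing over $Q$ gives (3).

For almost all $v$ we have $\Lambda=\mathrm{Mat}_n(A_v)$, $S_v=\mathrm{Mat}_n(O_{L,v})$ and $\delta_v=1$. By Morita equivalence there is then exactly one $S_v$-lattice, up to isomorphism, whose $K$-span is $L_v$-free of rank $n\nu$. It is admissible, and its endomorphism ring $\mathrm{Mat}_\nu(O_{L,v})$ has $\lambda=1$. $\square$

Let $\mathcal G(x)$ be the groupoid of $S$-modules that are locally free of rank one over $R$.

**Proposition 4 (transfer).** *If some $\mathcal P_v$ is empty, so is $\mathcal G(x)$. Otherwise $L$ embeds in $D$, and its centralizer $D'$ is definite of degree $\nu$. For each $\mathbf Q=(Q_v)\in\prod_v\mathcal P_v$ there is then an $A$-order $R_{\mathbf Q}\subset D'$ with completions $\mathrm{End}_{S_v}Q_v$, and there is a bijection*
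$$\mathcal G(x)/{\cong}\ \longleftrightarrow\ \coprod_{\mathbf Q}\mathrm{Cl}(R_{\mathbf Q})$$
*preserving automorphism groups. In both cases,*
$$\sum_{P\in\mathcal G(x)/\cong}\frac1{|\mathrm{Aut}_SP|}=M_\nu(L)\prod_v\Xi_v(x). \tag{9}$$

*Proof.* If $P\in\mathcal G(x)$, then $P\otimes K$ is an $L$-vector space, so every $P_v$ is admissible. This proves the first assertion, and in that case both sides of (9) vanish.

Suppose that all $\mathcal P_v$ are nonempty. A central simple algebra of degree $n$ has a module of dimension $n\nu$ exactly when its index divides $\nu$. So the index of $D\otimes L_w$ divides $\nu$ for every $w\ne\infty_L$. At $\infty_L$ the index equals $\nu$, because $D$ is definite and $L$ is imaginary. The global index is the least common multiple of the local indices [Re, §32], so it equals $\nu$.

The simple $D\otimes L$-module $V$ therefore has $K$-dimension $n^2$. Hence $L$ embeds in $\mathrm{End}_D(V)\cong D$, with centralizer $D'=\mathrm{End}_{D\otimes L}(V)$. This algebra has degree $\nu$ and is Brauer equivalent to $D\otimes L$, so it is definite. By dimension, every object of $\mathcal G(x)$ is isomorphic to an $S$-lattice in $V$.

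Given $\mathbf Q$, admissibility gives $Q_v\otimes K\cong V_v$, so we can realize each $Q_v$ as a lattice in $V_v$. By the last paragraph of the proof of Proposition 3, for almost all $v$ we may use the completion of one fixed $S$-lattice in $V$. These local lattices are then the completions of an $S$-lattice $P_0\subset V$, and $P_0\in\mathcal G(x)$. Put $R_{\mathbf Q}=\mathrm{End}_S(P_0)$.

The $S$-lattices in $V$ locally isomorphic to $P_0$ are the lattices $\hat yP_0$ with $\hat y\in\widehat{D'}{}^\times$. Isomorphisms between them are given by elements of $D'^\times$. So their classes form the set $D'^\times\backslash\widehat{D'}{}^\times/\widehat R_{\mathbf Q}^\times=\mathrm{Cl}(R_{\mathbf Q})$. On both sides, the automorphism group attached to $\hat y$ is $D'^\times\cap\hat y\widehat R_{\mathbf Q}^\times\hat y^{-1}$. Formula (9) now follows from Lemma 1 and Proposition 3. $\square$

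**Proof of Theorem B.** Consider pairs $(P,y)$, where $P$ is locally free of rank one over $R$ and $y\in\mathrm{End}_D(P\otimes K)$ satisfies $yP=P\mathfrak a$. For a given $P$, the number of such $y$ is $|\mathrm{Aut}\,P|$ if $P\mathfrak a\cong P$, and zero otherwise. The orbit–stabilizer formula gives
$$\mathrm{Tr}(\mathfrak a)=\sum_{(P,y)/\cong}\frac1{|\mathrm{Aut}(P,y)|}.$$

For such a pair, $y^mP=aP$, so $y^m\in a\,\mathrm{Aut}\,P$ and $y^N=a^{q^n-1}$. Thus $K(y)$ is a separable subfield of $\mathrm{End}_D(P\otimes K)\cong D$. Its degree divides $n$, and it is imaginary because $D$ is definite. So $y$ has the minimal polynomial of a unique $x\in X(\mathfrak a)$.

Let $x$ act on $P\otimes K$ as $y$. The equality $yP=P\mathfrak a$ is equivalent to the two inclusions $yP\mathfrak a^{-1}\subset P$ and $y^{-1}P\mathfrak a\subset P$, that is, to $PS=P$. The pairs belonging to $x$ therefore form the groupoid $\mathcal G(x)$. Summing (9) over $x$ proves the trace formula.

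The orbits of $W$ on $\mathrm{Cl}(R)$ form the set $D^\times\backslash\widehat D^\times/\mathcal N$, which has $t(R)$ elements. By Burnside's lemma, $t(R)=|W|^{-1}\sum_{\mathfrak a\in W}\mathrm{Tr}(\mathfrak a)$. It remains to show that $\mathrm{Tr}(\mathfrak a)=0$ if $p\nmid n$ and $p$ divides the order $m$ of $\mathfrak a$.

Suppose $yP=P\mathfrak a$. As above, $y$ has finite order modulo $K^\times$. This order is divisible by $m$, because $y^j\in K^\times$ implies $\mathfrak a^j=y^jR$. So some power of $y$ has order $p$ modulo $K^\times$. It generates a purely inseparable subfield of $D$ of degree $p$, which contradicts $p\nmid n$. $\square$

## 5. Proof of Theorem A

Take $\mathfrak a=R$ and $m=a=1$. Let $s\mid n$ be prime to $\deg\infty$, and let $x\ne0$ generate $k_s$ over $k$. Then $L=Kk_s$, $\nu=n/s$ and $S=R\otimes_kk_s$. Fix $v$ and note that $S_v\otimes_{k_s}\kappa=\Lambda_\kappa$.

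**Step 1: projective modules.** For a projective $S_v$-module $Q$, define $\alpha\in\mathbb Z_{\ge0}^I$ by
$$Q\otimes_{k_s}\kappa\cong\bigoplus_i(e_i\Lambda_\kappa)^{\alpha_i}.$$
We claim that this identifies the isomorphism classes of projective $S_v$-modules with the $\sigma^s$-invariant vectors.

Since $k$ is perfect, the radicals of $S_v$ and $\Lambda_\kappa$ are $J\otimes k_s$ and $J\otimes\kappa$. Both rings are finite over the complete ring $A_v$. So reduction modulo the radical is a bijection from classes of projective modules to classes of semisimple modules.

By Wedderburn's theorem, the simple factors of $S_v/\mathrm{rad}\,S_v$ are matrix algebras over finite fields. They correspond to the orbits $o$ of $\sigma^s$ on $I$, and the factor belonging to $o$ has centre $k_{s|o|}$. After extension to $\kappa$, its simple module becomes the sum of the simple modules indexed by $o$, each occurring once. This proves the claim.

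**Step 2: admissibility.** A projective $S_v$-module $Q$ is projective over $\Lambda$, since $S_v$ is free over $\Lambda$. The module $Q\otimes_k\kappa$ is the sum of the $s$ Frobenius twists of $Q\otimes_{k_s}\kappa$, so its vector is $\alpha+\sigma\alpha+\dots+\sigma^{s-1}\alpha$. The module $\Lambda$ has vector $f$. By Step 1 with $s=1$, the first admissibility condition is therefore the first equation of (1).

Next, $Q\otimes K$ is free of rank $n\nu$ over $L_v$ if and only if its extension to $\kappa$ has dimension $n\nu$ over every $K_\xi$. That dimension is $n\sum_{i\in I_\xi}\rho_i\alpha_i$, which gives the second equation of (1). Since every admissible module is projective, we obtain a bijection $\mathcal P_v\cong\Omega_v(s)$.

**Step 3: endomorphism rings.** Let $Q=eS_v$ have vector $\alpha\in\Omega_v(s)$, and put $E=eS_ve$. Then $E\otimes_{k_s}\kappa=e\Lambda_\kappa e$. In $\Lambda_\kappa$, the idempotent $e$ is a sum of orthogonal primitive idempotents, of which $\alpha_i$ are equivalent to $e_i$.

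Since $L/K$ is unramified, $\delta_v=1$ and $S_v^\vee=\Lambda^\vee\otimes k_s$. By (8), passing to $E$ preserves the numbers $c_{ij}$ for $i,j\in\operatorname{supp}\alpha$. It also preserves the ranks $\rho_i$. So $E$ has datum $(\operatorname{supp}\alpha,\sigma^s,\alpha,\rho,c)$. In particular,
$$|E^\vee/E|=q^{s\sum_{i,j}c_{ij}\alpha_i\alpha_j},\qquad \bar E=\prod_o\mathrm{Mat}_{\alpha_o}(k_{s|o|}).$$
There are $\gcd(s,\deg v)$ places $w$ above $v$, each with $q_w=q^{\mathrm{lcm}(s,\deg v)}$. Proposition 3 now gives $\Xi_v(x)=\Theta_v(s)$.

**Step 4: counting.** An object of $\mathcal G(x)$ is a locally free $R$-module $P$ of rank one together with a $k$-algebra map $k_s\to\mathrm{End}_RP$. Suppose $\mathrm{Aut}\,P\cong k_{s'}^\times$. The image of such a map lies in the field $\mathrm{Aut}(P)\cup\{0\}$. So there are $s$ maps if $s\mid s'$, and none otherwise.

Each of these maps commutes with $\mathrm{Aut}\,P$. They therefore give pairwise non-isomorphic objects, each with automorphism group $\mathrm{Aut}\,P$. Part (a) follows from Proposition 4, and (9) becomes
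$$s\sum_{s':\ s\mid s'\mid n}\frac{h_{s'}(R)}{q^{s'}-1}=B_s .$$
This identity also holds when $\gcd(s,\deg\infty)>1$. In that case $Kk_s$ does not embed in $D$, and both sides vanish. Möbius inversion gives the formula for $h_s(R)$, and summing over $s$ gives the formula for $h(R)$. $\square$

## 6. Proof of Theorem C

We use the structure theory of hereditary orders [Re, §§39–40]. Let $\Lambda=R_v$ have radical $J$, and let $\pi$ be a uniformizer of $K_v$.

* The $\Lambda$-lattices in the simple $D_v$-module form a chain $U_i=U_0J^i$, $i\in\mathbb Z$. We have $U_i\cong U_j$ if and only if $i\equiv j\pmod r$, and $J^{rd}=\pi\Lambda$.
* Every $\Lambda$-lattice is a direct sum of modules $U_i$, and $\Lambda\cong\bigoplus_{i\in\mathbb Z/r}U_i^{f_i}$. Rotating or reversing the sequence $(f_i)$ does not affect (4), so the numbering convention is immaterial.
* The invertible two-sided ideals are the powers of $J$.

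Since $J^\gamma\cong\bigoplus_iU_{i+\gamma}^{f_i}$, the ideal $J^\gamma$ is principal exactly when $r_0\mid\gamma$. Hence $|W|=|\mathrm{Pic}\,A|\prod_v\varepsilon_v$.

**The global sum.** Choose representatives $\mathfrak a$ for the elements of $W$ of order prime to $p$. If $x\in X(\mathfrak a)$, then $\mathfrak a^N=x^NR$ gives
$$\mathfrak a_v=J^{\,rd\,v(x)}\quad\text{for every } v. \tag{10}$$
So $xK^\times\in\mathcal X$.

Conversely, let $xK^\times\in\mathcal X$. Its order is prime to $p$, because $x$ is separable over $K$. So (10) defines an element of $W$ of order prime to $p$. Since $A^\times=k^\times$, exactly $q-1$ members of the coset $xK^\times$ give the chosen representative $\mathfrak a$. For each of them, $x^m/a$ is a unit of $O_L$. It is therefore a constant of $L$, and so it lies in $k_n^\times$.

Thus $\mathcal X$ is finite. Each element of $X(\mathfrak a)$ stands for $[K(x):K]$ conjugates, so Theorem B gives the stated formula for $t(R)$. It remains to prove (4).

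**Ramification.** Fix $v$ and $w\mid v$. The element $x^\eta$ is a power of $\pi$ times a unit of $L_w$. A prime-to-$p$ power of this unit lies in $K_v$, so the unit generates an unramified extension of $K_v$. Over that extension $x$ has degree at most $\eta$, while $v(x)$ has denominator $\eta$. Hence $L_w/K_v$ has ramification index $\eta$.

It follows that $\eta\mid n_w$ and $\eta d_w\mid\mathrm{lcm}(d,\eta)\mid rd$. So $g$, $r_w$ and $b_w$ are integers, and $g$ divides both $r$ and $r_w$.

**The order $S_v$.** Every $S_v$-lattice is projective over $\Lambda$, hence over $S_v$ by Lemma 2. So $S_v$ is hereditary, and it is a product of hereditary $O_{L_w}$-orders $S_w$ in the algebras $D\otimes L_w$. These algebras have index $d_w$.

The ideal $JS_v$ is two-sided, and $(JS_v)^{rd}=\pi S_v$. Every surjection of $S_v/JS_v$-modules splits over $\Lambda/J$, hence over $S_v$ by Lemma 2. Therefore $\mathrm{rad}\,S_v=JS_v$.

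The $S_w$-lattices in the simple $D\otimes L_w$-module thus form a chain $Q_{w,j}=Q_{w,0}J^j$. If this chain has period $r'$, then $(\mathrm{rad}\,S_w)^{r'd_w\eta}=\pi S_w$. Comparing exponents gives $r'=r_w$.

**Restriction to $\Lambda$.** Put $\gamma=rd\,v(x)$. Then $\gcd(\gamma,rd)=rd/\eta$, so $\gcd(\gamma,r)=g$.

Consider the simple $S_v$-module $Q_{w,0}/Q_{w,0}J$. Over $\Lambda$ it is a sum of simple modules $T_i=U_i/U_{i+1}$, $i\in\mathbb Z/r$. Since $U_iu^{-1}=U_{i-\gamma}$, multiplication by $\tau$ maps the $T_i$-isotypic part bijectively onto the $T_{i-\gamma}$-isotypic part. By simplicity, the indices $i$ that occur form a single class modulo $g$, and they all have the same multiplicity $b$.

After shifting the numbering of the chain, we obtain isomorphisms of $\Lambda$-modules
$$Q_{w,j}\cong\bigoplus_{i\in\mathbb Z/r,\ i\equiv j\ (\mathrm{mod}\ g)}U_i^{\,b}.$$
Comparing $A_v$-ranks gives $n\,d_wn_w=(r/g)\,b\,nd$. Since $d_wn_w=\mathrm{lcm}(d,n_w)$, this says that $b=b_w$.

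Now let $Q=\bigoplus_{w,j}Q_{w,j}^{\beta_{w,j}}$. The condition $Q\cong\Lambda$ is the second system in (5). The $w$-component of $Q\otimes K$ has $L_w$-dimension $nd_w\sum_j\beta_{w,j}$, so freeness of rank $n\nu$ is the first system in (5). Finally, $\mathrm{End}_{S_v}Q$ is the product of the hereditary orders with invariants $(\beta_{w,j})_j$, zeros omitted. Proposition 3 and (7) give (4). $\square$

The proof of (4) does not use $p\nmid n$. For constant $x$ we have $\eta=1$ and $g=r$, and (5) is exactly the index set of [WY]. Thus Theorem A(a) specializes to [WY, Theorem 1.1].

## 7. Examples

### Tiled orders

Let $D_v=\mathrm{Mat}_n(K_v)$, and let $R_v$ consist of the block matrices with $(i,j)$-block in $\mathrm{Mat}_{f_i\times f_j}(\pi^{m_{ij}}A_v)$, for $1\le i,j\le r$. Here $m_{ii}=0$, $m_{ij}+m_{jl}\ge m_{il}$, and $m_{ij}+m_{ji}>0$ for $i\ne j$.

Then $I=(\mathbb Z/\deg v)\times\{1,\dots,r\}$, the permutation $\sigma$ shifts the first coordinate, and $\rho=1$. The dual lattice has exponents $-m_{ji}$. So $c_{ij}=m_{ij}+m_{ji}$ within each $I_\xi$, and $c$ vanishes between different $I_\xi$. With $\ell=\gcd(s,\deg v)$ and $z=q^{\mathrm{lcm}(s,\deg v)}$, formula (2) becomes
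$$\Theta_v(s)=\sum_\beta\prod_{l=1}^{\ell}z^{\sum_{i<j}(m_{ij}+m_{ji}-1)\beta_{li}\beta_{lj}}\frac{(z)_{n/s}}{\prod_i(z)_{\beta_{li}}}.$$
The sum runs over the nonnegative integer $\ell\times r$ matrices with row sums $n/s$ and column sums $\ell f_i/s$.

### Orders that are local rings

Suppose that $R_v/J\cong k_b$. Every order in a division algebra $D_v$ has this form. Then $I=\mathbb Z/b$, the permutation $\sigma$ is the shift, and $f=1$.

The first equation of (1) says that $s\mid b$ and that $\alpha$ is the indicator function of a class modulo $s$. The second says that $\gcd(s,\deg v)=1$. Under these two conditions,
$$\Theta_v(s)=\frac{s\,\varphi_{n/s}(q_v^s)}{1-q^{-b}}\ q^{\frac b2\sum_{j\in s\mathbb Z/b\mathbb Z}c_{0j}},$$
and otherwise $\Theta_v(s)=0$.

### A non-hereditary family

Let $A=k[T]$, and let $D$ have degree $4$ and be ramified only at $T$ and $\infty$. Let $R$ be maximal except at $T-1$, where it is tiled with $f=(2,2)$ and $m_{12}+m_{21}=a\ge1$. This order is hereditary only for $a=1$.

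For $s\mid4$ we have $M_{4/s}(Kk_s)\,\Theta_T(s)=s/(q^4-1)$. The factors $\Theta_{T-1}(s)$ for $s=1,2,4$ are
$$q^{4a-4}(q^2+1)(q^2+q+1),\qquad q^{2a-2}(q^2+1),\qquad 0 .$$
Theorem A gives
$$h(R)=\frac{q^{4a-4}(q^2+q+1)+q^{2a-1}}{q+1}.$$

### A type number in composite degree

Take the example of [WY, §5.3]. Here $A=\mathbb F_3[T]$, the algebra $D$ has invariants $-\frac14,\frac14,\frac12,\frac12$ at $\infty,T,T+1,T+2$, and $R$ is maximal, with $h(R)=82$.

We have $W=\mathbb Z/4\times(\mathbb Z/2)^2$. Index its elements by the exponents $(i,j,l)$ of the two-sided primes above $T$, $T+1$ and $T+2$. Theorem B and formula (4) give the following traces.

| $(j,l)$ | $(0,0)$ | $(1,0)$ | $(0,1)$ | $(1,1)$ |
|---|---|---|---|---|
| $i=0$ | 82 | 6 | 6 | 2 |
| $i=2$ | 18 | 6 | 6 | 34 |
| $i=1$ or $3$ | 0 | 8 | 8 | 8 |

For instance, the entry $(2,0,0)$ comes from $x^2=\zeta T$ with $\zeta\in\mathbb F_9^\times$.

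* Each of $\zeta=\pm1$ contributes $\frac1{16}\cdot2\cdot12\cdot4=6$.
* The conjugacy class with $\zeta^2=-1$ contributes $\frac18\cdot2\cdot4\cdot4=4$.
* Each of the two conjugacy classes of nonsquares $\zeta$ contributes $\frac18\cdot2\cdot2\cdot2=1$.

The sixteen traces sum to $208$, so $t(R)=13$.
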